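\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}

\title[A short proof of the optimal volume bound]{A short proof of the optimal volume upper bound for K\"ahler manifolds with positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From one determinant of holomorphic sections and three terms of the Riemann--Roch formula, we deduce K. Zhang's volume comparison theorem together with its equality case, with no use of K-stability or Mori theory.
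\end{abstract}

\maketitle

\section{Introduction}

By Bishop's theorem, the unit sphere has the largest volume among complete Riemannian $m$-manifolds with
$$
\Ric(g)\geq(m-1)g,
$$
and no other manifold attains this volume. For $m\geq4$, G. Liu \cite{L14} showed that a K\"ahler metric cannot even come close to it. The extremal role passes instead to the complex projective space. This was proved by Berman--Berndtsson \cite{BB} for toric K\"ahler--Einstein manifolds, by K. Fujita \cite{F} for all K\"ahler--Einstein manifolds, and by K. Zhang \cite{Z22} in general.

We give a short proof of Zhang's theorem. As usual, manifolds are connected and metrics are complete. We write $\Vol(X,\omega)=\int_X\omega^n$, and we normalize the Fubini--Study metric by $\Ric(\omega_{FS})=(n+1)\omega_{FS}$, so that its volume is $(2\pi)^n$.

\begin{theorem}[\cite{Z22}]\label{thm:main}
If a K\"ahler manifold $(X,\omega)$ of complex dimension $n$ satisfies $\Ric(\omega)\geq(n+1)\omega$, then
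$$
\Vol(X,\omega)\leq\Vol(\PP^n,\omega_{FS}).
$$
The two volumes are equal exactly when $(X,\omega)$ is biholomorphically isometric to $(\PP^n,\omega_{FS})$.
\end{theorem}

The proof in \cite{Z22} uses $\delta$-invariants and Newton--Okounkov bodies. Two recent papers show that the inequality needs much less, and they are the closest to ours. Lyu--Zhang \cite{LZ} bound the number of sections of a line bundle, by means of a jet filtration, when the tangent bundle is slope semistable. Datar--Seshadri \cite{DS}, in an argument that they attribute to ChatGPT, obtain the inequality of Theorem \ref{thm:main} under a weaker curvature condition. They apply the Bochner formula to the leading term of a wedge product of jets, and compare the resulting bound with the Riemann--Roch formula. The second coefficient in this comparison shows that a metric of maximal volume is K\"ahler--Einstein. They then appeal to the known rigidity in the K\"ahler--Einstein case.

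That last step has remained the deep one. In \cite{F,Z22,LZ} one computes a Seshadri constant of $-K_X$, and recognizes $X$ through a characterization of $\PP^n$ that comes from Mori theory \cite{CMSB,BS}. The metric is then identified by the uniqueness of K\"ahler--Einstein metrics \cite{BM}.

Our main observation is that this step can be replaced by reading one more coefficient. We first prove that a line bundle $L$ of degree $k\geq0$ satisfies
\begin{equation}\label{eq:intro}
h^0(X,L)\leq\binom{n+k}{n}:=\frac{(k+1)(k+2)\cdots(k+n)}{n!}.
\end{equation}
Here $k$ is a real number, normalized so that $\cO_{\PP^n}(k)$ has degree $k$. Then we expand both sides for large $k$. The coefficient of $k^n$ bounds the volume. If the volume is maximal, the coefficient of $k^{n-1}$ forces the Ricci curvature to be that of $\omega_{FS}$, and the coefficient of $k^{n-2}$ forces the whole curvature tensor to be that of $\omega_{FS}$. So the manifold and the metric are identified at the same time.

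The use of the Bochner formula and of the first two coefficients is due to \cite{DS}, and the counting of Taylor coefficients is as in \cite{F,Z25,LZ}. Besides the use of the third coefficient, we make two simplifications. Jet bundles and their filtrations are replaced by the vanishing order of one determinant along a diagonal. Also, since \eqref{eq:intro} holds for real $k$, an irrational K\"ahler class is handled by rounding its multiples, with no rational or Diophantine approximation. Apart from basic Hodge theory, the proof quotes only the theorems of Myers, Kodaira and Hirzebruch, the Bochner and Chern--Weil formulas, and the classification of complex space forms.

Section \ref{sec:pre} collects these tools. Section \ref{sec:line} proves \eqref{eq:intro}, and Section \ref{sec:general} deduces Theorem \ref{thm:main}.

\begin{remark}
The appendix to \cite{Z22}, by Y. Liu, contains a separate theorem on almost maximal volume, whose sharp form is due to Li--Miao--Zhang \cite{LMZ}. We do not treat it here.
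\end{remark}

\section{Preliminaries}\label{sec:pre}

For the rest of the paper, $(X,\omega)$ satisfies $\Ric(\omega)\geq(n+1)\omega$. It is compact by Myers' theorem. We put
$$
\xi:=\frac{1}{2\pi}[\omega],\qquad c_i:=c_i(X),
$$
so that $\Vol(X,\omega)=(2\pi)^n\xi^n$ and $[\Ric(\omega)]=2\pi c_1$.

\subsection{The Riemann--Roch formula}
\hfill\\
Let $L$ be a holomorphic line bundle and $\ell=c_1(L)$. If $\ell+c_1$ is a K\"ahler class, then $H^q(X,L)=0$ for $q>0$ by Kodaira's vanishing theorem. In this case Hirzebruch's Riemann--Roch theorem \cite{H} reads
\begin{equation}\label{eq:RR}
h^0(X,L)=\frac{\ell^n}{n!}+\frac{c_1\cdot\ell^{n-1}}{2\,(n-1)!}+\frac{(c_1^2+c_2)\cdot\ell^{n-2}}{12\,(n-2)!}+\cdots.
\end{equation}
The omitted terms form a polynomial in $\ell$ of degree at most $n-3$, and the third term is absent when $n=1$.

Since $c_1$ is K\"ahler, the vanishing theorem also gives $H^2(X,\cO_X)=0$. Hence $H^2(X,\RR)=H^{1,1}(X,\RR)$, and every class in $H^2(X,\ZZ)$ is the first Chern class of a holomorphic line bundle. The \emph{degree} of $L$ is the real number
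$$
\deg L:=\frac{c_1(L)\cdot\xi^{n-1}}{\xi^n}.
$$

\subsection{The Bochner formula}
\hfill\\
Let $E$ be a Hermitian holomorphic vector bundle with curvature $\Theta_E$ and mean curvature $M_E:=\tr_\omega(\sqrt{-1}\Theta_E)$. With $\Delta:=\tr_\omega\sqrt{-1}\partial\bar\partial$, a holomorphic section $\sigma$ of $E$ satisfies
\begin{equation}\label{eq:bochner}
\Delta|\sigma|^2=|\nabla\sigma|^2-\langle M_E\sigma,\sigma\rangle;
\end{equation}
see \cite[Chapter III, \S1]{K}. The following standard consequence is a variant of \cite[Theorem 3.1]{DS}. We write $\Omega_X$ for the holomorphic cotangent bundle.

\begin{lemma}\label{lem:bochner}
Let $L$ be a line bundle of degree $k$, and let $A\geq0$ and $N\geq1$ be integers. If $\Omega_X^{\otimes A}\otimes L^{\otimes N}$ has a nonzero holomorphic section, then
$$
(n+1)A\leq nkN.
$$
\end{lemma}

\begin{proof}
For any metric $h$ on $L$, the function $M_L$ has average $nk$. Replacing $h$ by $he^{-u}$ adds $\Delta u$ to it, so we may assume that $M_L\equiv nk$. As $\omega$ is K\"ahler, the mean curvature of $T_X$ is the Ricci endomorphism, and so $M_{\Omega_X}\leq-(n+1)$. Mean curvatures add under tensor products. Thus $E=\Omega_X^{\otimes A}\otimes L^{\otimes N}$ has $M_E\leq nkN-(n+1)A$. Integrating \eqref{eq:bochner} for a nonzero section $\sigma$ gives
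$$
0\leq\int_X|\nabla\sigma|^2\,\omega^n\leq\big(nkN-(n+1)A\big)\int_X|\sigma|^2\,\omega^n.\qedhere
$$
\end{proof}

\subsection{The second Chern class}
\hfill\\
Let $R$ be the curvature tensor of $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$, and put
$$
R^0_{i\bar jp\bar q}:=g_{i\bar j}g_{p\bar q}+g_{i\bar q}g_{p\bar j}.
$$
The Fubini--Study metric has $R=R^0$. Conversely, a complete simply connected K\"ahler manifold with $R=R^0$ is biholomorphically isometric to $(\PP^n,\omega_{FS})$ \cite[Chapter IX, \S7]{KN}.

We also need the identity behind the Chern number inequality of Chen--Ogiue \cite{CO} and Yau \cite{Y}, who used its equality case to recognize space forms. We include the computation. The squared norm of a tensor is the sum of the squared moduli of its components in a unitary frame.

\begin{lemma}\label{lem:c2}
If $n\geq2$ and $\Ric(\omega)=(n+1)\omega$, then
$$
2c_2\cdot\xi^{n-2}-n(n+1)\xi^n=\frac{1}{n(n-1)(2\pi)^n}\int_X|R-R^0|^2\,\omega^n.
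$$
\end{lemma}

\begin{proof}
Let $\Theta$ be the curvature of $T_X$. The form $\tr(\sqrt{-1}\Theta\wedge\sqrt{-1}\Theta)$ represents $(2\pi)^2(c_1^2-2c_2)$. In a unitary frame,
\begin{align*}
n(n-1)\tr(\sqrt{-1}\Theta\wedge\sqrt{-1}\Theta)\wedge\omega^{n-2}
&=\sum_{i,j,p,q}\big(R_{i\bar jp\bar p}R_{j\bar iq\bar q}-R_{i\bar jp\bar q}R_{j\bar iq\bar p}\big)\,\omega^n\\
&=\big(n(n+1)^2-|R|^2\big)\,\omega^n.
\end{align*}
The tensor $R-R^0$ has zero Ricci contraction, so it is orthogonal to $R^0$. Hence $|R|^2=2n(n+1)+|R-R^0|^2$, and integration gives
$$
(c_1^2-2c_2)\cdot\xi^{n-2}=(n+1)\xi^n-\frac{1}{n(n-1)(2\pi)^n}\int_X|R-R^0|^2\,\omega^n.
$$
Now substitute $c_1=(n+1)\xi$.
\end{proof}

\section{Line bundles}\label{sec:line}

This section proves the estimate \eqref{eq:intro}.

\begin{theorem}\label{thm:h0}
Every holomorphic line bundle $L$ on $X$ of degree $k\geq0$ satisfies
$$
h^0(X,L)\leq\binom{n+k}{n}.
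$$
\end{theorem}

\begin{proof}
We may assume that $N:=h^0(X,L)\geq1$. Choose a basis $s_1,\dots,s_N$ of $H^0(X,L)$ and put
$$
D(x_1,\dots,x_N):=\det\big(s_i(x_j)\big)_{1\leq i,j\leq N}.
$$
This is a holomorphic section of $L\boxtimes\cdots\boxtimes L$ over $X^N$. It is not identically zero, because evaluations at points span the dual of $H^0(X,L)$. Let $A<\infty$ be the minimum, over $x\in X$, of the vanishing order of $D$ at $(x,\dots,x)$. We bound $A$ from both sides.

In any local coordinates and frame, the derivatives of $D$ of order less than $A$ vanish on the diagonal $\{(x,\dots,x)\}\cong X$. By the chain and product rules, the derivatives of order $A$ therefore transform there as a tensor. They define a nonzero holomorphic section of
$$
\big(\Omega_{X^N}^{\otimes A}\otimes(L\boxtimes\cdots\boxtimes L)\big)\big|_X=\big(\Omega_X^{\oplus N}\big)^{\otimes A}\otimes L^{\otimes N}.
$$
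This bundle is a direct sum of copies of $\Omega_X^{\otimes A}\otimes L^{\otimes N}$, so Lemma \ref{lem:bochner} gives
\begin{equation}\label{eq:upper}
A\leq\frac{n}{n+1}\,kN.
\end{equation}

Next, expand $D$ at a point $(x,\dots,x)$ where its order is $A$, using the same coordinates and the same frame of $L$ in every factor. We get a power series in $z_1,\dots,z_N\in\CC^n$ which contains a monomial $z_1^{\alpha_1}\cdots z_N^{\alpha_N}$ with $\sum_j|\alpha_j|=A$. The series changes sign when two of the $z_j$ are interchanged, so the multi-indices $\alpha_j\in\ZZ_{\geq0}^n$ are distinct. Hence, for any integer $d\geq1$,
\begin{equation}\label{eq:lower}
dN-A=\sum_{j=1}^N(d-|\alpha_j|)\leq\sum_{|\alpha|\leq d}(d-|\alpha|)=\frac{d}{n+1}\binom{n+d}{n}.
\end{equation}
For the last equality, view $d-|\alpha|$ as the exponent of one variable in a monomial of degree $d$ in $n+1$ variables. By symmetry its average is $d/(n+1)$.

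Take $d=\lfloor k\rfloor+1$ and $\theta=d-k\in(0,1]$. Then \eqref{eq:upper} and \eqref{eq:lower} give
$$
N\leq\frac{d}{d+n\theta}\binom{n+d}{n}.
$$
Finally, two applications of Bernoulli's inequality $(1+t)^\theta\leq1+\theta t$, valid for $t>-1$, show that
$$
\frac{\binom{n+k}{n}}{\binom{n+d}{n}}=\prod_{i=1}^n\Big(1-\frac{\theta}{d+i}\Big)\geq\prod_{i=1}^n\Big(1-\frac{1}{d+i}\Big)^{\theta}=\Big(1+\frac nd\Big)^{-\theta}\geq\frac{d}{d+n\theta}.
$$
Thus $N\leq\binom{n+k}{n}$.
\end{proof}

\begin{remark}
For $\omega$ K\"ahler--Einstein and $L=-mK_X$, Theorem \ref{thm:h0} is contained in \cite{LZ}, where it confirms a conjecture from \cite{Z25}. The bound in \cite{DS} is $\frac{1}{n!}(k+\frac{n+1}{2})^n$, for line bundles with curvature at most $k\omega$. It exceeds $\binom{n+k}{n}$ at order $k^{n-2}$ when $n\geq2$, so it would not suffice for Proposition \ref{prop:third} below. The section $D$ is the Slater determinant familiar from Berman's Gibbs stability (see \cite{F16}), and its leading term along the diagonal is a generalized Wronskian.
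\end{remark}

\section{General K\"ahler classes}\label{sec:general}

We now compare Theorem \ref{thm:h0} with \eqref{eq:RR}. The class $\xi$ may be irrational. We start with the first two coefficients, following the idea of \cite{DS}.

\begin{proposition}\label{prop:two}
One has $\xi^n\leq1$. If $\xi^n=1$, then $\Ric(\omega)=(n+1)\omega$.
\end{proposition}

\begin{proof}
Rounding the coordinates of $m\xi$ in an integral basis of $H^2(X,\RR)$, we obtain line bundles $L_m$ such that $c_1(L_m)-m\xi$ stays bounded as $m\to\infty$. Then $k_m:=\deg L_m=m+O(1)$, and by the definition of the degree,
$$
c_1(L_m)=k_m\xi+\eta_m,\qquad\eta_m\text{ bounded},\qquad\eta_m\cdot\xi^{n-1}=0.
$$
In particular $c_1(L_m)^n=k_m^n\xi^n+O(k_m^{n-2})$. The K\"ahler cone is open in $H^2(X,\RR)$, so $c_1(L_m)+c_1$ is K\"ahler for large $m$, and \eqref{eq:RR} gives
$$
n!\,h^0(X,L_m)=\xi^n\,k_m^n+\frac n2\,(c_1\cdot\xi^{n-1})\,k_m^{n-1}+O(k_m^{n-2}).
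$$
By Theorem \ref{thm:h0}, this is at most
$$
(k_m+1)\cdots(k_m+n)=k_m^n+\frac n2\,(n+1)\,k_m^{n-1}+O(k_m^{n-2}).
$$
Hence $\xi^n\leq1$. If $\xi^n=1$, we further get $c_1\cdot\xi^{n-1}\leq n+1$, that is,
$$
\int_X\big(\Ric(\omega)-(n+1)\omega\big)\wedge\omega^{n-1}\leq0.
$$
The form in parentheses is semipositive, so it vanishes.
\end{proof}

The third coefficient determines the rest of the curvature.

\begin{proposition}\label{prop:third}
If $\xi^n=1$, then $R=R^0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:two}, $\Ric(\omega)=(n+1)\omega$. For $n=1$ this already says $R=R^0$, so let $n\geq2$. We have $c_1=(n+1)\xi$. Thus, for any positive integer $m$, the line bundle $-mK_X$ has first Chern class $k\xi$ and degree $k$, where $k=(n+1)m$.

Apply \eqref{eq:RR} to $(X,-mK_X)$ and to $(\PP^n,\cO(k))$. The numbers
$$
\xi^n=1,\qquad c_1\cdot\xi^{n-1}=n+1,\qquad c_1^2\cdot\xi^{n-2}=(n+1)^2
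$$
are the same for $X$ as for $\PP^n$ with its hyperplane class $H$, while $c_2(\PP^n)=\frac{n(n+1)}{2}H^2$. Subtracting and using Lemma \ref{lem:c2}, we find
\begin{align*}
h^0(X,-mK_X)-\binom{n+k}{n}
&=\frac{2c_2\cdot\xi^{n-2}-n(n+1)}{24\,(n-2)!}\,k^{n-2}+O(k^{n-3})\\
&=\frac{k^{n-2}}{24\,n!\,(2\pi)^n}\int_X|R-R^0|^2\,\omega^n+O(k^{n-3}).
\end{align*}
The left side is nonpositive by Theorem \ref{thm:h0}. Dividing by $k^{n-2}$ and letting $m\to\infty$ gives $R=R^0$.
\end{proof}

The main theorem follows.

\begin{theorem}[=Theorem \ref{thm:main}]
One has $\int_X\omega^n\leq(2\pi)^n$, with equality exactly when $(X,\omega)$ is biholomorphically isometric to $(\PP^n,\omega_{FS})$.
\end{theorem}

\begin{proof}
Since $\int_X\omega^n=(2\pi)^n\xi^n$, the inequality is the first assertion of Proposition \ref{prop:two}, and $(\PP^n,\omega_{FS})$ attains it. Conversely, equality implies $R=R^0$ by Proposition \ref{prop:third}, so the universal cover of $(X,\omega)$ is $(\PP^n,\omega_{FS})$. The two manifolds have the same volume. The covering therefore has one sheet, and it is a biholomorphic isometry.
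\end{proof}

\end{document}
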